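# Traces, Poisson orders and Azumaya loci of PI 4-dimensional Sklyanin algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a 4-dimensional Sklyanin algebra that is a finite module over its center $Z$. Walton, Wang and Yakimov proved that $S$ is a Poisson $Z$-order for a Jacobian bracket, found the symplectic cores, and deduced that the Azumaya locus of $S$ is the smooth locus of $Z$. We give a short proof of their theorem. The Azumaya locus comes first, from the grading alone. A formula in trace-dual bases then extends the Hamiltonian derivations from $Z$ to $S$, with no deformation of $S$. We also recover the classification of the irreducible representations.

## 1. Introduction

### 1.1. Overview

The 4-dimensional Sklyanin algebras [Sk] are graded deformations of a polynomial ring in four variables, attached to an elliptic curve $E$ and a translation $\sigma$ of $E$. When $\sigma$ has finite order, such an algebra is finite over its center, which Smith and Tate [ST] presented by generators and relations.

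Walton, Wang and Yakimov [WWY2] showed that these algebras are Poisson orders in the sense of Brown and Gordon [BGo], and used this to find their Azumaya loci. They deform the algebra over a power series ring and apply the higher order specialization of [WWY1]. They must then prove that the resulting bracket is nonzero, and identify it. We know of no other proof of their theorem. Here we reverse the order of the argument, and the deformation becomes unnecessary.

### 1.2. Poisson orders, symplectic cores and the Azumaya locus

**Hypothesis 1.1** [$S,Z,n,s$]. The field $\Bbbk$ is algebraically closed of characteristic $0$, and $S$ is a 4-dimensional Sklyanin algebra with center $Z$ and geometric data $(E,\mathcal L,\sigma)$. Here $\sigma$ is translation by a point $\tau$ of finite order $n$ and, as in [WWY2], $n\nmid4$. Put $s=n/\gcd(n,2)$.

By [ST], $Z=\Bbbk[z_0,z_1,z_2,z_3,g_1,g_2]/(F_1,F_2)$. For $\gamma\in\Bbbk^2$ set
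$$Y=\operatorname{maxSpec}Z,\qquad Y_\gamma=Y\cap\mathbb V(g_1-\gamma_1,\,g_2-\gamma_2),\qquad Y_0^{symp}=\bigcup_\gamma\,(Y_\gamma)^{sing}.$$

A *Poisson $Z$-order* structure on $S$ is a linear map $\partial:Z\to\operatorname{Der}_\Bbbk S$ such that $\{z,z'\}=\partial_z(z')$ is a Poisson bracket on $Z$. (Derivations always preserve the center.) Let $\mathcal P(y)$ be the largest Poisson ideal inside the maximal ideal $\mathfrak m_y$ of $y\in Y$. The *symplectic cores* are the fibers of $y\mapsto\mathcal P(y)$.

**Theorem 1.2** [WWY2, Theorem 1.2]. *Assume Hypothesis 1.1.*

1. *$S$ is a Poisson $Z$-order with nonzero bracket. The elements $g_1,g_2$ are Poisson central, and*
$$\{z_k,z_l\}=(-1)^{k+l}\det\frac{\partial(F_1,F_2)}{\partial(z_i,z_j)}\qquad\big(k<l,\ i<j,\ \{i,j,k,l\}=\{0,1,2,3\}\big).$$
2. *The symplectic cores are the surfaces $(Y_\gamma)^{smooth}$ and the points of $Y_0^{symp}$. The latter are exactly the points where the bracket vanishes.*
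3. *$Y^{sing}\subseteq Y_0^{symp}$, and both have codimension at least $2$ in $Y$. The containment is strict if and only if $n$ is odd.*
4. *The Azumaya locus of $S$ is $Y\setminus Y^{sing}$.*

The arXiv statement of part (3) has "even" for "odd". This is a misprint, as the text after it and [WWY2, Section 3] show. We treat both parities.

The proof is in Sections 2–5 and rests on two observations.

* The non-Azumaya locus is a closed cone that meets $\mathbb V(g_1,g_2)$ only at the origin. Its dimension is therefore at most $2$. The same holds for $Y_0^{symp}$.
* On a Noether normalization $C$ of $Z$, the derivation $\{z_0,-\}$ is a Jacobian determinant $J$ times a derivation of $C$. A trace formula extends derivations of $C$ to the quotient division ring of $S$, and $J$ clears the denominators.

The only facts about $S$ that we use are the structure theorems of Smith–Stafford and Smith–Tate in Section 2. We need no classification of derivations, Heisenberg symmetry, line modules, fat points or maximal order property. The Brown–Gordon theorem and the reduction to $\Bbbk=\mathbb C$ are also avoided.

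Several ingredients come from earlier work. The step from codimension one to the whole smooth locus is due to Brown and Goodearl [BG1, Theorem 3.8]; see also [LB]. Tikaradze [Ti] controlled Azumaya loci through a degenerate fiber in positive characteristic. Lemma 5.1 is classical, and its proof follows Tate [MR, Appendix] and Scheja–Storch [ScSt]. Our extension formula is a form of Higman's averaging with a Casimir element [Hi]. For Azumaya algebras, the extension of derivations is in [BK]. The use of the singular quadrics in Section 3 follows [ST] and [WWY2].

### 1.3. On irreducible representations

Section 6, which is not needed for Theorem 1.2, reproves the classification of irreducible representations in [WWY2, Theorems 1.4 and 1.5]. It uses the known properties of Sklyanin's modules, but not the classification of all fat points.

## 2. Preliminary results on $S$ and its center

We first state the results that we quote, and then draw two consequences.

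The algebra $S$ has generators $x_0,\dots,x_3$ of degree one and relations
$$x_0x_i-x_ix_0=\alpha_i(x_jx_k+x_kx_j),\qquad x_0x_i+x_ix_0=x_jx_k-x_kx_j,$$
for the cyclic permutations $(i,j,k)$ of $(1,2,3)$. The parameters satisfy $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$ and $\alpha_i\ne0,\pm1$. The last condition amounts to $4\tau\neq0$; see [Sm2, Section 1].

**Proposition 2.1** [SS, Theorems 5.4 and 5.5]. *$S$ is a noetherian domain of global dimension $4$ with Hilbert series $(1-t)^{-4}$, and $\operatorname{Ext}^i_S(\Bbbk,S)=0$ for $i<4$. The elements $g_1,g_2$ are central of degree $2$, and*
$$S/(g_1,g_2)\cong B=\bigoplus_{m\ge0}H^0(E,\mathcal L_m),\qquad \mathcal L_m=\mathcal L\otimes\sigma^*\mathcal L\otimes\dots\otimes(\sigma^{m-1})^*\mathcal L .$$
*Here $\deg\mathcal L=4$, and $bb'=b\otimes(\sigma^m)^*b'$ for $b\in B_m$.*

**Proposition 2.2** [ST, Corollary 2.8, Theorems 3.7, 4.6, 4.9, 4.10].

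1. *$S$ is a finite module over $Z=\Bbbk[z,g]/(F_1,F_2)$. Each $z_j$ has degree $n$, and each $F_i$ is homogeneous of degree $2n$.*
2. *The quadratic forms $\Phi_i(z)=F_i(z,0)$ define a smooth elliptic quartic $E''\subset\mathbb P^3$. The images of the $z_j$ in $B_n$ define the quotient map $E\to E/\langle\sigma\rangle=E''$.*
3. *There are coprime binary forms $h_1,h_2$ of degree $s$ in $g_1,g_2$ such that $F_i=\Phi_i+h_i$ for $n$ odd, and $F_i=\Phi_i+2a_ih_i+h_i^2$ for $n$ even. The $a_i$ are linear forms in $z$.*
4. *Let $n$ be even. There are quadratic forms $f_1,f_2$ in $u_0,\dots,u_3$, defining a smooth elliptic quartic, such that the center of the even part $S^{(2)}$ is the subring of $\Bbbk[u,g]/(f_1+h_1,f_2+h_2)$ fixed by $u\mapsto-u$. In this ring $z_j=u_j^2$.*

**Lemma 2.3.** *We have $\dim Y=4$. The algebra $S$ has PI degree $n$ and is a maximal Cohen–Macaulay $Z$-module.*

*Proof.* The Hilbert series of the finite faithful $Z$-module $S$ gives $\dim Z=4$. So $F_1,F_2$ is a regular sequence, and comparing Hilbert series gives
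$$\operatorname{rank}_ZS=\lim_{t\to1}\frac{(1-t^n)^4(1-t^2)^2}{(1-t)^4(1-t^{2n})^2}=n^2 .$$

Let $c_1,\dots,c_r\in Z_+$ be a maximal homogeneous $S$-regular sequence, and put $\bar S=S/(c_1,\dots,c_r)$. The elements of $\bar S$ killed by $Z_+$ form a nonzero finite-dimensional graded submodule. By Rees' lemma, $\operatorname{Ext}_S^r(\Bbbk,S)\cong\operatorname{Hom}_S(\Bbbk,\bar S)\ne0$. Hence $r\geq4$. ∎

The grading gives an action of $\Bbbk^\times$ on $S$ and on $Y$. A *cone* is a closed $\Bbbk^\times$-stable subset of $Y$.

**Lemma 2.4.** *Let $N$ be a cone, and let $c_1,\dots,c_r\in Z_+$ be homogeneous with $N\cap\mathbb V(c_1,\dots,c_r)\subseteq\{0\}$. Then $\Bbbk[N]$ is a finite $\Bbbk[c_1,\dots,c_r]$-module. In particular, $\dim N\le r$.*

*Proof.* The ring $\Bbbk[N]/(c_1,\dots,c_r)$ is finite-dimensional. Apply the graded Nakayama lemma. ∎

## 3. Singular loci of $Y$ and of its slices

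In this section we prove Theorem 1.2(3).

### 3.1. The codimension bound

**Proposition 3.1.** *Each ring $Z/(g_1-\gamma_1,g_2-\gamma_2)$ is a domain of dimension $2$. The set $Y_0^{symp}$ is the locus in $Y$ where the $2\times4$ matrix $\partial F/\partial z$ has rank less than $2$. It contains $Y^{sing}$ and has dimension at most $2$.*

*Proof.* The leading forms of $F_1(z,\gamma)$ and $F_2(z,\gamma)$ are the regular sequence $\Phi_1,\Phi_2$. So the associated graded ring is the 2-dimensional domain $\Bbbk[z]/(\Phi_1,\Phi_2)$, which proves the first claim.

The Jacobian criterion now gives the description of $Y_0^{symp}$ and shows that it contains $Y^{sing}$. In particular, $Y_0^{symp}$ is a cone. It meets $\mathbb V(g_1,g_2)$ only at the origin because $E''$ is smooth. Apply Lemma 2.4. ∎

### 3.2. The parity of $n$

The rest of this section decides when the containment is strict. It is not used in Sections 4 and 5.

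**Notation 3.2** [$X,\pi,Q_j,v_j,H_j$]. For $n$ odd put $u=z$ and $f_i=\Phi_i$. For either parity let $X=\mathbb V(f_1+h_1,f_2+h_2)\subset\mathbb A^6$, with slices $X_\gamma$. Define $\pi:X\to Y$ by $z_j=u_j^{n/s}$.

The pencil spanned by $f_1,f_2$ has a smooth base curve. It therefore has exactly four singular members $Q_j=\lambda_jf_1+\mu_jf_2$. The kernel of $Q_j$ is a line $\Bbbk v_j$, and no other member vanishes at $v_j$. The four forms $H_j=\lambda_jh_1+\mu_jh_2$ are pairwise coprime.

**Lemma 3.3.**

1. *The origin is the only singular point of $X_{(0,0)}$. For $\gamma\ne0$, the slice $X_\gamma$ is singular exactly when some $H_j(\gamma)=0$. Its singular points are then $u=\pm tv_j$ for a certain $t\ne0$. These are singular on $X$ exactly when $\gamma$ is a multiple zero of $H_j$.*
2. *The multiple zeros of the $H_j$ lie on at most $2s-2$ lines, and some $H_j$ has a simple zero.*

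*Proof.* (1) The slice $X_{(0,0)}$ is the cone over a smooth curve. Let $\gamma\neq0$. A point $u\in X_\gamma$ is singular exactly when it lies in the kernel of a member of the pencil, that is, when $u=tv_j$.

Define $X$ by $Q_j+H_j$ and a second combination $f+h$ of its equations. Then $(tv_j,\gamma)\in X$ means that $H_j(\gamma)=0$ and $t^2f(v_j)=-h(\gamma)$. Here $f(v_j)\neq0$, and $h(\gamma)\ne0$ by coprimality. At such a point $df\neq0$ by Euler's formula, while $d(Q_j+H_j)=dH_j$ involves only $dg_1,dg_2$. So the two differentials are dependent exactly when $dH_j(\gamma)=0$.

(2) The Jacobian determinant $W$ of the coprime forms $h_1,h_2$ is nonzero, of degree $2s-2$. A zero of $H_j$ of multiplicity $m$ is a zero of $W$ of multiplicity at least $m-1$. This proves the first claim. If no zero were simple, then $m-1\ge m/2$ would give $\deg W\ge 4s/2=2s$. ∎

For even $n$ we need the shape of the equations. It appears in [WWY2, Section 2.3], following the proof of [ST, Theorem 4.10]. We derive it from Proposition 2.2.

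**Lemma 3.4.** *Let $n$ be even. After renumbering the variables, there are $c_1,c_2\in\Bbbk^\times$ with*
$$F_1=(a_1+h_1)^2-c_1^2z_0z_1,\qquad F_2=(a_2+h_2)^2-c_2^2z_2z_3 .$$
*The group $G=\{\pm1\}^2$, acting by signs on the pairs $(u_0,u_1)$ and $(u_2,u_3)$, fixes $f_1$ and $f_2$. Moreover $Y=X/G$ and $Y_\gamma=X_\gamma/G$.*

*Proof.* The map $(h_1,h_2):\Bbbk^2\to\Bbbk^2$ is onto, so every $u$ occurs on $X$. Substituting $z_j=u_j^2$ and $h_i=-f_i$ in $F_i$ therefore gives the polynomial identity
$$(f_i-a_i)^2=a_i^2-\Phi_i .$$
The right side depends only on the $u_j^2$. So changing the sign of any variable multiplies $f_i-a_i$ by $\pm1$. This form is not a combination of the $u_j^2$, since $\Phi_i$ is irreducible. It is thus a nonzero multiple of some $u_ju_k$ with $j\ne k$.

Suppose the two monomials shared a variable, say $u_0$. A nonzero common zero of $z_0,a_1,a_2$ would be a point of $E''$ at which $d\Phi_1$ and $d\Phi_2$ are both multiples of $dz_0$. This contradicts smoothness.

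So we may take $f_1=a_1+c_1u_0u_1$ and $f_2=a_2+c_2u_2u_3$, which gives the formulas. The ring $\Bbbk[u]^G$ is generated by the $z_j$, $w_1=u_0u_1$ and $w_2=u_2u_3$, with relations $w_1^2=z_0z_1$ and $w_2^2=z_2z_3$. The equations of $X$ eliminate $w_1,w_2$ and turn these relations into $F_1,F_2$. ∎

*Proof of Theorem 1.2(3).* By Proposition 3.1, only the last claim remains. If $n$ is odd, then $Y=X$. By Lemma 3.3, a simple zero of some $H_j$ gives a point of $Y_0^{symp}\setminus Y^{sing}$.

If $n$ is even, put $Y'=Y\cap\mathbb V(z_0,z_1)$ and $Y''=Y\cap\mathbb V(z_2,z_3)$. Then $dF_1=0$ on $Y'$ and $dF_2=0$ on $Y''$. Away from $Y'\cup Y''$ the action of $G$ is free, so $X_\gamma\to Y_\gamma$ is étale there. Since $G$ fixes $Q_j$, the vector $v_j$ is a $G$-eigenvector. Hence all singular points of $X_\gamma$ lie over $Y'\cup Y''$. Therefore
$$Y_0^{symp}\subseteq Y'\cup Y''\subseteq Y^{sing}\subseteq Y_0^{symp}.\qquad∎$$

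## 4. The Azumaya locus of $S$

We now prove Theorem 1.2(4). Let $A$ be an affine domain of PI degree $d$ that is finite over its center $R$. We use the following standard facts [BG2, Theorems III.1.6 and III.1.7]. Irreducible $A$-modules have dimension at most $d$. For $\mathfrak m\in\operatorname{maxSpec}R$, the algebra $A_{\mathfrak m}$ is Azumaya exactly when $\mathfrak m$ kills an irreducible module of dimension $d$, and then $A/\mathfrak mA\cong M_d(\Bbbk)$. These $\mathfrak m$ form an open set.

**Proposition 4.1.** *The non-Azumaya locus of $S$ has dimension at most $2$.*

*Proof.* This locus is a cone. By Lemmas 2.3 and 2.4, it suffices to find an irreducible $B$-module of dimension $n$ over each nonzero point of $Y_{(0,0)}$.

Let $O\subset E$ be a $\sigma$-orbit; it has $n$ points. Trivializing $\mathcal L$ on $O$ turns each $b\in B_m$ into a function on $O$. Then $B$ acts on $\Bbbk^O$ by
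$$(b\varphi)(q)=b(q)\,\varphi(\sigma^mq).$$
Since $\deg\mathcal L_n(-O)=3n>0$, we have $H^1(E,\mathcal L_n(-O))=0$. So $B_n$ maps onto the diagonal matrices. An element of $B_1$ with no zero on $O$ acts as an $n$-cycle with nonzero weights. Hence $\Bbbk^O$ is irreducible.

By Proposition 2.2(2), its central character is a nonzero point on the line given by $O\in E''$. Varying $O$ and twisting by $\Bbbk^\times$, we reach every nonzero point of $Y_{(0,0)}$. ∎

We include the short argument behind the theorem of Brown and Goodearl.

**Lemma 4.2.** *Let $A$ be as above and maximal Cohen–Macaulay over $R$, with non-Azumaya locus of codimension at least $2$. Then every smooth point of $R$ is an Azumaya point. If $A$ has finite global dimension, the converse holds.*

*Proof.* If $R_{\mathfrak m}$ is regular, then $A_{\mathfrak m}$ is free over it by the Auslander–Buchsbaum formula. Thus
$$A_{\mathfrak m}\otimes_{R_{\mathfrak m}} A_{\mathfrak m}^{op}\longrightarrow\operatorname{End}_{R_{\mathfrak m}}(A_{\mathfrak m})$$
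is a map of free modules of equal rank. Its determinant lies in no prime of height one, so it is a unit.

Conversely, if $A_{\mathfrak m}$ is Azumaya, it is free over $R_{\mathfrak m}$. A finite projective resolution of $A/\mathfrak mA$ over $A_{\mathfrak m}$ is then also one over $R_{\mathfrak m}$. So $R/\mathfrak m$ has finite projective dimension, and $R_{\mathfrak m}$ is regular. ∎

Theorem 1.2(4) follows from Lemma 2.3, Proposition 4.1 and Lemma 4.2.

## 5. The Poisson order and its symplectic cores

This section proves parts (1) and (2) of Theorem 1.2. Its first part is not specific to Sklyanin algebras.

### 5.1. Extending derivations

Let $C$ be a polynomial ring over $\Bbbk$. Let $R=C[t_1,\dots,t_c]/(F_1,\dots,F_c)$ be a domain that is a finite extension of $C$, and put $J=\det(\partial F_i/\partial t_j)\in R$. Write $K\subseteq L$ for the fraction fields of $C\subseteq R$. All traces are traces of left multiplication.

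**Lemma 5.1.** *If $w\in L$ and $\operatorname{Tr}_{L/K}(wR)\subseteq C$, then $Jw\in R$.*

*Proof.* Write $F_i(t)-F_i(t')=\sum_j\beta_{ij}(t,t')(t_j-t'_j)$. Let $\Delta=\sum_kb_k\otimes b_k'$ be the image of $\det(\beta_{ij})$ in $R\otimes_CR$. Then $\sum b_kb_k'=J$, and Cramer's rule gives $(r\otimes1)\Delta=(1\otimes r)\Delta$ for $r\in R$.

Put $\lambda(r)=\operatorname{Tr}_{L/K}(wr)$ and $w'=\sum\lambda(b_k)b_k'\in R$. Applying $\lambda\otimes1$ gives $rw'=\sum\lambda(rb_k)b'_k$ for $r\in R$, and hence for $r\in L$. So for $a\in L$, multiplication by $aw'$ is the sum of the maps $r\mapsto\lambda(rab_k)b_k'$, each of rank at most one. Taking traces,
$$\operatorname{Tr}_{L/K}(aw')=\sum_k\lambda(ab_kb'_k)=\operatorname{Tr}_{L/K}(aJw).$$
The trace form is nondegenerate, so $Jw=w'$. ∎

**Theorem 5.2.** *Let $A$ be a domain with center $R$ that is free of finite rank over $C$. Suppose that its non-Azumaya locus has codimension at least $2$. Then for every $\xi\in\operatorname{Der}_\Bbbk C$, the map $J\xi:C\to R$ extends to a derivation of $A$.*

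*Proof.* Let $D=A\otimes_CK$ and $T=\operatorname{Tr}_{D/K}$. The symmetric form $T(ab)$ is nondegenerate, because $D$ is a division ring and $T(1)\ne0$. Let $e=(e_i)$ be a $C$-basis of $A$, written as a row. Let $e^*=(e^i)$ be the dual basis of $D$, written as a column.

For $a\in A$, left multiplication by $a$ has the matrix $M(a)=\big(T(e^iae_j)\big)$, with entries in $C$. We have
$$ae=eM(a),\qquad e^*a=M(a)e^*,\qquad M(ab)=M(a)M(b),\qquad ee^*=1.$$
The last identity holds because $T(a)=\sum_iT(e^iae_i)=T(a\,ee^*)$ for all $a$.

Applying $\xi$ to matrices entry by entry, define
$$\delta(a)=J\,e\;\xi\big(M(a)\big)\,e^* .$$
For $c\in C$ the matrix $M(c)$ is scalar, so $\delta(c)=J\xi(c)$. Also
$$\delta(ab)=Je\,\xi(M(a))M(b)\,e^*+Je\,M(a)\,\xi(M(b))\,e^*=\delta(a)b+a\delta(b).$$

It remains to show that $\delta(A)\subseteq A$, and for this it suffices that $Je^i\in A$. We have $T(e^iA)\subseteq C$ and $T=\operatorname{Tr}_{L/K}\circ\operatorname{Tr}_{D/L}$. Lemma 5.1 therefore gives
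$$\operatorname{Tr}_{D/L}(Je^iA)\subseteq R.$$
Let $\mathfrak p$ be a height one prime of $C$. Then $A_{\mathfrak p}$ is Azumaya over $R_{\mathfrak p}$. Its trace form is perfect, since after a faithfully flat extension it becomes $d\cdot\operatorname{tr}(ab)$ on $d\times d$ matrices. Hence $Je^i\in A_{\mathfrak p}$. Finally, $A=\bigcap_{\mathfrak p}A_{\mathfrak p}$ because $A$ is free over $C$. ∎

### 5.2. Proof of Theorem 1.2(1)

On $\Bbbk[z,g]$ consider the skew biderivation
$$\{f,f'\}=-\det\frac{\partial(f,f',F_1,F_2)}{\partial(z_0,z_1,z_2,z_3)}.$$
It vanishes when one argument is $F_i$ or $g_i$. So it descends to $Z$, where it has the values stated in the theorem. Its Jacobiator is an alternating $\Bbbk[g_1,g_2]$-linear triderivation of $Z$. This is zero, since $Z$ has transcendence degree $2$ over $\Bbbk[g_1,g_2]$. Thus we have a Poisson bracket. By Proposition 3.1 it vanishes exactly on $Y_0^{symp}$, so it is nonzero.

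We claim that $\{z_0,-\}$ extends to $S$. The form $z_0$ has finitely many zeros on $E''$. A linear change of $z_1,z_2,z_3$ only rescales the bracket, so we may assume that $z_1$ vanishes at none of them. By Lemma 2.4, $Z$ is then finite over
$$C=\Bbbk[z_0,z_1,g_1,g_2].$$
By Lemma 2.3, $C$ is a polynomial ring and $S$ is a free graded $C$-module.

Now $Z=C[z_2,z_3]/(F_1,F_2)$, and $\{z_0,-\}$ restricts on $C$ to $-J\,\partial/\partial z_1$. By Proposition 4.1 and Theorem 5.2, this restriction extends to a derivation $\delta$ of $S$. The derivations $\delta|_Z$ and $\{z_0,-\}$ agree on $C$. They are equal because $L/K$ is separable algebraic. This proves the claim.

The same argument applies to each $z_k$. Every $\{z,-\}$ is a $Z$-linear combination of the $\{z_k,-\}$, so it extends to a derivation $\partial_z$ of $S$. Choose $\partial_z$ for $z$ in a $\Bbbk$-basis of $Z$ and extend linearly. ∎

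### 5.3. Proof of Theorem 1.2(2)

If $y\in Y_0^{symp}$, the bracket vanishes at $y$, so $\mathcal P(y)=\mathfrak m_y$.

Let $y$ be a smooth point of $Y_\gamma$. The ideal $I_\gamma=(g_1-\gamma_1,g_2-\gamma_2)$ is Poisson, so $I_\gamma\subseteq\mathcal P(y)$. It is prime by Proposition 3.1. The bracket is nonzero at $y$, so the Hamiltonian vector fields span the 2-dimensional tangent space $T_yY_\gamma$.

Suppose that $\mathcal P(y)/I_\gamma\neq0$. Choose a nonzero $f$ in it with the least order of vanishing $r\ge1$ at $y$. The leading form of $f$ has a nonzero directional derivative. So some $\{z,f\}\in\mathcal P(y)/I_\gamma$ has order $r-1$, a contradiction. Hence $\mathcal P(y)=I_\gamma$, and the cores are as stated. ∎

This completes the proof of Theorem 1.2.

## 6. On irreducible representations of intermediate dimension

Let $\Bbbk=\mathbb C$, as in the classification in [WWY2]. Over a smooth point of $Y$ there is one irreducible module, of dimension $n$. Over the origin there is only the trivial module. We now treat the remaining points.

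Write $V^\lambda$ for the twist of a module $V$ in which the action of $S_m$ is multiplied by $\lambda^m$. Let $E_2$ be the 2-torsion subgroup of $E$. We quote the following facts.

* There are nonzero elements $\Omega(p)\in\mathbb Cg_1+\mathbb Cg_2$, for $p\in E$, such that $\Omega(p)$ and $\Omega(q)$ are proportional exactly when $q\in\{p,-p-2\tau\}$ [LS, Corollaries 6.6 and 6.9].
* For $p=\omega+k\tau$ with $\omega\in E_2$ and $0\le k<s$, Sklyanin's module $V(p)$ is nontrivial and irreducible of dimension $k+1$. It is killed by $\Omega(p)$. The graded modules $V(p)\otimes\mathbb C[t]$ are distinct simple objects of $S$-qgr. See [SmSt, Theorem 3.6] and [Sm1, Section 6].

It follows that the modules $V(p)^\lambda$ are pairwise non-isomorphic. Indeed, twisting does not change the object in $S$-qgr. Moreover, an isomorphism $\varphi:V(p)\to V(p)^\lambda$ with $\lambda\ne1$ would give this simple object the nonscalar automorphism $vt^i\mapsto\lambda^{-i}\varphi(v)t^i$.

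**Notation 6.1** [$P,p',\mathcal C(p)$]. Let $P=\{\omega+k\tau:\omega\in E_2,\ 0\le k\le s-2\}$. This set has $4(s-1)$ elements and carries the fixed-point-free involution
$$p\mapsto p'=-p-2\tau=(\omega+s\tau)+(s-2-k)\tau .$$
Let $\mathcal C(p)\subset Y$ be the closure of the $\mathbb C^\times$-orbit of the central character of $V(p)$.

**Theorem 6.2** [WWY2, Theorems 1.4 and 1.5].

1. *We have $\mathcal C(p)=\mathcal C(p')$ for $p\in P$. These are $2s-2$ curves in $Y^{sing}$ that meet only at the origin. For $n$ odd their union is $Y^{sing}$.*
2. *The irreducible modules over a nonzero point of $\mathcal C(p)$ are $n/s$ twists of $V(p)$ and $n/s$ twists of $V(p')$.*
3. *For $n$ even, a point of $Y^{sing}$ outside these curves carries exactly two irreducible modules, both of dimension $s$.*

*Proof.* We first show, for $n$ even, that the conclusion of (3) holds at every $y\in Y^{sing}\setminus\pi(X^{sing})$.

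The domain $A=S^{(2)}$ is a $Z$-module summand of $S$ of rank $n^2/2$. Its center $\mathbb C[X/{\pm1}]$ has rank $2$ over $Z$. So $A$ is maximal Cohen–Macaulay of PI degree $s$. Over an Azumaya point of $S$, the fiber of $A$ is the even part of a $\mathbb Z/2$-grading of $M_n(\mathbb C)$. This is $M_a\times M_b$ with $a+b=n$, which forces $a=b=s$. By Proposition 4.1 and Lemma 4.2, $A$ is Azumaya at all smooth points of $X/{\pm1}$. (The projective analogue is in [ST, Section 5].)

Since $y\in Y'\cup Y''$, it has a single preimage in $X/{\pm1}$, and this preimage is smooth. So $A$ has a unique irreducible module $U$ over $y$, and $\dim U=s$. An irreducible representation $\rho:S\to\operatorname{End}V$ over $y$ has dimension less than $2s$ by Theorem 1.2(4). Hence $V|_A=U$.

The image of the odd part of $S$ is then a nonzero ideal of $\operatorname{End}V$, so $\rho(b)=1$ for some odd $b$. Let $\rho'$ be a second irreducible representation over $y$, identified with $\rho$ on $A$. For odd $c$ we have $\rho'(c)\rho'(b)=\rho(c)=\rho'(b)\rho'(c)$. So $\rho'(b)$ is a scalar with square $1$, and $\rho'$ is $V$ or $V^{-1}$. These two are not isomorphic, by Schur's lemma for $U$.

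For either parity, we conclude that all irreducible modules of dimension less than $s$ lie over $\pi(X^{sing})$. By Lemma 3.3, $\pi(X^{sing})\setminus\{0\}$ consists of at most $2s-2$ orbits of $\mathbb C^\times$, which lie over distinct lines of the $(g_1,g_2)$-plane. Here the points $\pm tv_j$ are exchanged by $-1\in\mathbb C^\times$ if $n$ is odd, and identified by $\pi$ if $n$ is even. The modules $V(p)$, for $p\in P$, lie over the $2s-2$ distinct lines $\Omega(p)=0$. So the orbits are exactly the sets $\mathcal C(p)\setminus\{0\}=\mathcal C(p')\setminus\{0\}$. This proves (1) and (3).

A point $y$ of such an orbit has stabilizer $\{\lambda:\lambda^2=\lambda^n=1\}$, of order $n/s$. It therefore carries the modules listed in (2), whose dimensions add up to $n$.

There are no others, by an inequality of Braun [Br] that is quick to prove here. The ring $Z$ is a complete intersection that is regular in codimension one, so it is normal. Every element of $S$ thus satisfies a monic polynomial of degree $n$ over $Z$, namely its reduced characteristic polynomial. If $V_i$ are the irreducible modules over $y$, then $S/\mathfrak m_yS$ maps onto $\prod\operatorname{End}V_i$. This product has an element with $\sum\dim V_i$ distinct eigenvalues. Hence $\sum\dim V_i\le n$. ∎
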